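\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal remainder estimates of every order for the Dirac system and for
the Sturm--Liouville problem with a singular potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirac system
\[
D'(x)+\begin{bmatrix}0&\sigma_1(x)\\ \sigma_2(x)&0\end{bmatrix}D(x)
=i\mu\begin{bmatrix}1&0\\0&-1\end{bmatrix}D(x),\qquad x\in[0,1],
\]
for $\mu$ in a horizontal strip, and apply the results to the Dirichlet problem
for $y''+\sigma'y+\lambda y=0$ with complex $\sigma\in L_2[0,1]$. We expand the
eigenfunctions and the square roots of the eigenvalues to an arbitrary order in
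$\sigma$. After the terms of degree less than $k$, the uniform norms of the
eigenfunction remainders, arranged in decreasing order, are
$O(n^{-k/2}\log^{\lfloor k/2\rfloor}n)$. For the eigenvalues the rate is
$O(n^{-k/2}\log^{\lfloor (k-1)/2\rfloor}n)$. Both rates, including the powers of
the logarithm, are optimal for every $k$, even for real continuous $\sigma$.
\end{abstract}

\noindent\textbf{Keywords:} Sturm--Liouville problem, singular potential, Dirac
system, variational Carleson theorem.\\
\textbf{MSC 2020:} 34L20, 34E10, 42A20.

\section{Introduction}

This work is motivated by the spectral problem
\begin{equation}\label{SP}
y''+q(x)y+\lambda y=0,\qquad y(0)=y(1)=0,\qquad q=\sigma',\quad \sigma\in L_2[0,1].
\end{equation}
The known asymptotic formulas for its eigenvalues and eigenfunctions end with
remainders from $l_1$. We ask how far these formulas can be continued, and what
the exact size of the remainder is at each stage. The problem reduces to a
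perturbed Dirac system, so we discuss Dirac systems first.

Consider the Cauchy problem
\begin{equation}\label{Dirac}
D'(x)+J(x)D(x)=A_\mu D(x),\qquad D(0)=I,\qquad x\in[0,1],
\end{equation}
where
\[
J=\begin{bmatrix}0&\sigma_1\\ \sigma_2&0\end{bmatrix},\qquad
A_\mu=i\mu J_0,\qquad J_0=\begin{bmatrix}1&0\\0&-1\end{bmatrix}.
\]
Gomilko and Rzepnicki \cite{GR} found formulas for $D$ in a horizontal strip when
$\sigma_j\in L_2$. Their remainders are bounded by quadratic expressions in
truncated Fourier integrals of $\sigma_j$. These results were extended to
$L_p$, $1\le p<2$, in \cite{R}, and to a half-plane in \cite{GR2}. For the
associated spectral problem the remainders in \cite{R} belong to $l_{p'/2}$,
where $1/p+1/p'=1$. Lunyov and Malamud \cite{LM} used the Carleson--Hunt theorem
to obtain first order estimates of eigenfunctions in $l_{p'}(C[0,1])$.

The asymptotics for \eqref{SP} were studied in \cite{SS,SS2,HM,Sav,GR}. One has
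$\sqrt{\lambda_n}=\pi n+\mu_{0,n}+r_n$ with explicit $\mu_{0,n}$ and
$(r_n)\in l_1$. The main result of \cite{GR} is a formula
\begin{equation}\label{old}
\pi n\,y_n=y_{0,n}+y_{1,n}+\tilde\psi_n,\qquad
\sum_{n=1}^\infty\|\tilde\psi_n\|_{C[0,1]}<\infty,
\end{equation}
with explicit $y_{0,n}$ and $y_{1,n}$. A formula for normalized eigenfunctions
with the same class of remainders is stated in \cite{Sav}. To our knowledge,
remainders in $l_r$ with $r<1$ have not been obtained for general $\sigma\in L_2$.

Fourier coefficients of $L_2$-functions may decay arbitrarily slowly, so we
measure remainders by rearrangements. For a sequence $(a_n)$ in a normed space put
\[
a_j^*=\sup_{\#E=j}\ \min_{n\in E}\|a_n\|,\qquad j\ge1,
\]
and let
\[
\Lambda_k(n)=n^{-k/2}(\log 2n)^{\lfloor k/2\rfloor},\qquad
\tilde\Lambda_k(n)=n^{-k/2}(\log 2n)^{\lfloor (k-1)/2\rfloor}.
\]
We expand the eigenfunctions and $\sqrt{\lambda_n}$ in homogeneous polynomials
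of $\sigma$. Let $R_{k,n}\in C[0,1]$ and $r_{k,n}\in\mathbb C$ be the respective
remainders after the terms of degree less than $k$. Our main result,
Theorem~\ref{main}, states that for every $k\ge1$
\begin{equation}\label{rates}
R_{k,n}^*=O(\Lambda_k(n)),\qquad r_{k,n}^*=O(\tilde\Lambda_k(n)).
\end{equation}
In particular, the remainders lie in $l_r$ for all $r>2/k$. Already $k=3$ gives
a short explicit formula (Corollary~\ref{three}) in which $l_1$ in \eqref{old} is
replaced by $l_r$ for every $r>2/3$. Theorem~\ref{sharp} shows that no formula of
degree less than $k$ in $\sigma$ can improve \eqref{rates}, even for real
continuous $\sigma$. Thus the endpoint $l_{2/k}$ fails for eigenfunctions when
$k\ge2$ and for eigenvalues when $k\ge3$. For the Dirac system itself we
determine the optimal rate for all $k$ and all $1<p\le\infty$
(Theorems~\ref{thD} and~\ref{sharp}).

The method draws on several known ideas. The reduction to a perturbed Dirac
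system is that of \cite{GR}. We control all iterated integrals by the first two,
as in Lyons' extension theorem \cite{Ly}; see \cite{DMT} for an application of
that theorem to iterated Fourier integrals. The first integral is estimated by
the variational Carleson theorem \cite{OSTTW}. The second is estimated by a
dyadic decomposition in the manner of Christ and Kiselev \cite{CK} and of Lewko
and Lewko \cite{LL}. For $p<2$ our upper bound is essentially a discrete form of
the estimates in \cite{CK}, and we include it for completeness. Our examples are
modelled on that of Muscalu, Tao and Thiele \cite{MTT}, who showed that the
endpoint $L_2$ estimates on the line fail for the maximal bilinear term and for
the trilinear term. A related phase growth is used by Denisov \cite{Den}. The new
points are the matching upper and lower bounds at every order, and their
transfer to the spectral problem. There the eigenvalues of even order gain one
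logarithm over the eigenfunctions.

Sections 2 and 3 treat the Dirac system and its perturbation. Section 4 passes
to the Sturm--Liouville equation, and Section 5 to the problem \eqref{SP}.
Optimality is proved in Section 6. Two technical proofs are given in the Appendix.

Function spaces are taken over $[0,1]$ unless indicated otherwise, and $|\cdot|$
denotes the operator norm of a matrix. We use without comment the inequalities
$(a+b)^*_{2j-1}\le a_j^*+b_j^*$ and $(ab)^*_{2j-1}\le a_j^*b_j^*$.

\section{The Cauchy problem for the Dirac system}

Let $\sigma_0=|\sigma_1|+|\sigma_2|\in L_1$. The solution of \eqref{Dirac} is
$D(x,\mu)=e^{xA_\mu}U(0,x)$, where $\partial_tU(s,t)=\Sigma(t)U(s,t)$,
$U(s,s)=I$, and
\[
\Sigma(x)=-\begin{bmatrix}0&\sigma_1(x)e^{-2i\mu x}\\
\sigma_2(x)e^{2i\mu x}&0\end{bmatrix}.
\]
We have $U=\sum_{k\ge0}U_k$, where
\[
U_0=I,\qquad U_k(s,t)=\int_s^t\Sigma(u)U_{k-1}(s,u)\,du .
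\]
The matrix $U_k$ is diagonal for even $k$ and off-diagonal for odd $k$. Also
$|U_k(s,t)|\le\varrho(s,t)^k/k!$, where $\varrho(s,t)=\int_s^t|\Sigma|$.
For a function $\Xi(s,t)$ and $s\le u\le t$ write
$\Delta\Xi=\Xi(s,t)-\Xi(s,u)-\Xi(u,t)$. The identity $U(s,t)=U(u,t)U(s,u)$ gives
\begin{equation}\label{chen}
\Delta U_k=\sum_{j=1}^{k-1}U_j(u,t)U_{k-j}(s,u).
\end{equation}

For an interval $K\subset[0,1]$ define
\[
v(K)=\sup\Big(\sum_i|U_1(s_i,t_i)|^3\Big)^{1/3},\qquad
w(K)=\sup\sum_i\big(|U_1(s_i,t_i)|^2+|U_2(s_i,t_i)|\big).
\]
The suprema are taken over finite families of non-overlapping intervals
$[s_i,t_i]\subset K$. Both quantities depend on $\mu$, and
\begin{equation}\label{vw}
v(K)^2\le w(K)\le2\Big(\int_K|\Sigma|\Big)^2 .
\end{equation}
We omit $K$ when $K=[0,1]$. Put
\[
b_k=w^{k/2}\quad(k\text{ even}),\qquad b_k=v\,w^{(k-1)/2}\quad(k\text{ odd}).
\]

\begin{lemma}\label{born}
For every $\mu$ there is a continuous, strictly increasing function
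$\varphi:[0,1]\to[0,1]$ such that, with $\phi=\varphi(t)-\varphi(s)$,
\begin{equation}\label{Uk}
|U_k(s,t)|\le\tfrac14\,12^k\,b_k\,\phi^{e_k},\qquad k\ge1,
\end{equation}
where $e_1=1/3$ and $e_k=(k+1)/3$ for $k\ge2$.
\end{lemma}

\begin{proof}
We may assume that $\Sigma\ne0$. Let
\[
\varphi(t)=\frac13\Big(t+\frac{v([0,t])^3}{v^3}+\frac{w([0,t])}{w}\Big).
\]
If the intervals of a family in $[0,t']$ are truncated at $t<t'$, the sums
defining $v^3$ and $w$ change by at most $C\varrho(t,t')$, with $C$ depending only
on $\varrho(0,1)$. Hence $\varphi$ is continuous. Adding $[s,t]$ to a family in
$[0,s]$ shows that $|U_1(s,t)|^3\le3v^3\phi$ and $|U_2(s,t)|\le3w\phi$. So
\eqref{Uk} holds for $k=1,2$.

Let $k\ge3$ and assume \eqref{Uk} for smaller indices. For $1\le j<k$ we have
$b_jb_{k-j}\le b_k$ by \eqref{vw}, and $e_j+e_{k-j}\ge e_k$. If $\varphi(u)$ is
the midpoint of $[\varphi(s),\varphi(t)]$, then \eqref{chen} yields
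\[
|\Delta U_k|\le\tfrac1{16}(k-1)12^kb_k(\phi/2)^{e_k}.
\]
Since $e_k>1$ and $k-1\le4(2^{e_k}-2)$ for $k\ge3$, Lemma~\ref{sew} of the
Appendix gives \eqref{Uk}.
\end{proof}

Let $U^e$ and $U^o$ be the sums of the $U_k$ over even and odd $k$,
respectively. The last estimate of the next lemma is the source of the better
rate for eigenvalues.

\begin{lemma}\label{evenodd}
There are absolute constants $c,C>0$ such that $w\le c$ implies
\[
|U^e(s,t)-I|\le Cw,\qquad |U^o(s,t)|\le Cv,\qquad
|U^e(0,1)-I|\le C\big(v^2+|U_2(0,1)|\big).
\]
\end{lemma}

\begin{proof}
Summing \eqref{Uk}, we obtain
\[
U^e=I+O(w\phi),\qquad U^o=U_1+O(vw\phi^{4/3}),\qquad U_1=O(v\phi^{1/3}).
\]
This proves the first two estimates. Now put $\Xi=\log U^e-U_2$. Let the
subscripts $-$ and $+$ refer to $(s,u)$ and $(u,t)$. Then
$U^e(s,t)=U^e_+U^e_-+U^o_+U^o_-$. Both summands and both factors $U^e_\pm$ are
diagonal, so
\[
\Delta\Xi=\log\big(I+(U^e_+U^e_-)^{-1}U^o_+U^o_-\big)-U_{1,+}U_{1,-}
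=O\big(v^2w\phi^{5/3}+v^4\phi^{4/3}\big).
\]
This is $O(v^2w\phi^{4/3})$. By Lemma~\ref{sew}, $|\Xi(0,1)|\le Cv^2w$, and the
third estimate follows.
\end{proof}

Fix $d\ge1$ and let $\Omega_n=\{\mu:|\mu-\pi n|\le d\}$, $n\in\mathbb Z$. For
large $d$ these discs cover any given horizontal strip. Let $v_n$, $w_n$ and
$\theta_n$ be the suprema over $\mu\in\Omega_n$ of $v$, $w$ and $|U_2(0,1)|$,
respectively. The following lemma is proved in the Appendix.

\begin{lemma}\label{size}
If $\sigma_0\in L_2$, then, with $C=C(d)$,
\[
\sum_nv_n^2\le C\|\sigma_0\|_{L_2}^2,\qquad
w_n^*\le C\|\sigma_0\|_{L_2}^2\frac{\log2n}{n},\qquad
\theta_n^*\le \frac{C\|\sigma_0\|_{L_2}^2}{n}.
\]
If $\sigma_0\in L_p$, $1<p<2$, then
$\|(w_n)\|_{l_{p'/2}}\le C(d,p)\|\sigma_0\|_{L_p}^2$.
\end{lemma}

\begin{theorem}\label{thD}
Let $k\ge1$ and
\[
\rho_{k,n}=\sup_{\mu\in\Omega_n}\ \max_{x\in[0,1]}
\Big|D(x,\mu)-e^{xA_\mu}\sum_{j=0}^{k-1}U_j(0,x)\Big| .
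\]
If $\sigma_0\in L_2$, then $\rho_{k,n}^*\le C\Lambda_k(n)$. If $\sigma_0\in L_p$,
$1<p<2$, then $\|(\rho_{k,n})\|_{l_{p'/k}}\le C$. The constants depend only on
$k,d,p$ and a bound for the norm of $\sigma_0$.
\end{theorem}

\begin{proof}
We have $|\sum_{j\ge k}U_j|\le C(b_k+w^{(k+1)/2})$. For $12\sqrt w\le1/2$ this
follows from \eqref{Uk}. Otherwise it follows from the trivial bound
$e^{\varrho(0,1)}$. Now apply Lemma~\ref{size} and \eqref{vw}, noting that
$v_n^*\le Cn^{-1/2}$ when $\sigma_0\in L_2$.
\end{proof}

\section{The perturbed Dirac system}

From now on $d=1$ and $n\ge1$. We introduce a coupling constant $z\in\mathbb C$
and consider
\begin{equation}\label{pert}
\tilde D'+zJ\tilde D=A_\mu\tilde D+\frac{z^2}{\mu}P\tilde D,\qquad \tilde D(0)=I,
\end{equation}
where $P$ has entries in $L_1$. The solution is holomorphic in $\mu\ne0$ and $z$.
For a function of $z$ put $F^e(z)=\frac12(F(z)+F(-z))$ and
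$F^o(z)=\frac12(F(z)-F(-z))$. With $v_n,w_n,\theta_n$ computed for $J$, let
\[
\kappa_n=\frac{\|P\|_{L_1}}n,\qquad \varepsilon_n^2=w_n+\kappa_n,\qquad
\eta_n^2=v_n^2+\theta_n+\kappa_n .
\]
If $\sigma_0\in L_2$, then Lemma~\ref{size} gives
\begin{equation}\label{epseta}
v_n^*\le\eta_n^*=O(n^{-1/2}),\qquad
\varepsilon_n^*=O\big(n^{-1/2}(\log 2n)^{1/2}\big).
\end{equation}

\begin{proposition}\label{propH}
There are absolute constants $c,C>0$ such that, for $\mu\in\Omega_n$ and
$|z|\varepsilon_n\le c$, the function $H(x,\mu,z)=\tilde D(x,\mu,z)-e^{xA_\mu}$
satisfies
\begin{equation}\label{H}
|H|\le C|z|\varepsilon_n,\qquad |H^o|\le C|z|v_n,\qquad
|H^e(1,\mu,z)|\le C|z|^2\eta_n^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $U$ correspond to $zJ$. Passing from $J$ to $zJ$ multiplies $v$ by $|z|$,
and $w$ and $|U_2|$ by $|z|^2$. So Lemma~\ref{evenodd} applies, and in particular
$|U(s,t)|\le C$. The function $\tilde U=e^{-xA_\mu}\tilde D$ satisfies
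\begin{equation}\label{duh}
\tilde U(x)=U(0,x)+z^2\int_0^xU(t,x)\Pi(t)\tilde U(t)\,dt,\qquad
\Pi(t)=\mu^{-1}e^{-tA_\mu}P(t)e^{tA_\mu},
\end{equation}
and $\|\Pi\|_{L_1}\le C\kappa_n$. Hence $|\tilde U|\le C$ and
$|\tilde U(x)-U(0,x)|\le C|z|^2\kappa_n$. Together with Lemma~\ref{evenodd} this
gives the first and the third estimate. Taking odd parts in \eqref{duh}, we get
\[
\|\tilde U^o\|_C\le C|z|v_n+C|z|^2\kappa_n\big(|z|v_n+\|\tilde U^o\|_C\big).
\]
For small $c$ this gives the second estimate.
\end{proof}

\section{Sturm--Liouville equations with a singular potential}

Let $\sigma\in L_2$. As in \cite{SS,GR}, the equation $y''+\sigma'y+\mu^2y=0$ is
understood as the system
\begin{equation}\label{SL}
y'=y^{[1]}-\sigma y,\qquad (y^{[1]})'=\sigma y^{[1]}-(\sigma^2+\mu^2)y .
\end{equation}
Let $y$ be its solution with $y(0)=0$, $y^{[1]}(0)=1$. We denote by $Y(x,\mu,z)$
the vector $(\mu y,y^{[1]})^T$ corresponding to $z\sigma$ in place of $\sigma$.
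The substitution $y=u_1+u_2$, $y^{[1]}=i\mu(u_1-u_2)$ from \cite{GR} leads to
\eqref{pert} with
\begin{equation}\label{JP}
\sigma_1=\sigma_2=\sigma,\qquad
P=\frac{i\sigma^2}2\begin{bmatrix}1&1\\-1&-1\end{bmatrix},
\end{equation}
and
\begin{equation}\label{YD}
Y=\frac1{2i}\begin{bmatrix}1&1\\i&-i\end{bmatrix}\tilde D\binom{1}{-1}.
\end{equation}
Below, $v_n,\varepsilon_n,\eta_n$ refer to \eqref{JP}. Proposition~\ref{propH}
now gives the following.

\begin{corollary}\label{corG}
We have $Y=(\sin\mu x,\cos\mu x)^T+G(x,\mu,z)$, where $G$ satisfies the estimates
\eqref{H} for $\mu\in\Omega_n$ and $|z|\varepsilon_n\le c$.
\end{corollary}

For explicit computations write
$Y=(a\sin\mu x+b\cos\mu x,\ a\cos\mu x-b\sin\mu x)^T$. Then $a(0)=1$, $b(0)=0$,
and, with $\mathsf c=\cos2\mu x$, $\mathsf s=\sin2\mu x$,
\begin{equation}\label{ab}
\binom ab'=\left(z\sigma
\begin{bmatrix}\mathsf c&-\mathsf s\\-\mathsf s&-\mathsf c\end{bmatrix}
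+\frac{z^2\sigma^2}{2\mu}
\begin{bmatrix}-\mathsf s&-1-\mathsf c\\1-\mathsf c&\mathsf s\end{bmatrix}
\right)\binom ab .
\end{equation}
In Section 6 we will need a form of the standard first variation formula.

\begin{lemma}\label{var}
Suppose that $\sigma=0$ on $[0,\frac12)$ and that $g\in L_2$ vanishes on
$(\frac12,1]$. Let $\mu\ne0$ be a simple zero of $\mu y(1,\mu)$, and let $\mu(t)$
be the nearby zero for $\sigma+tg$. Then
\[
\mu'(0)=\frac{\int_0^1g(x)\sin2\mu x\,dx}
{y^{[1]}(1,\mu)\,\partial_\mu(\mu y(1,\mu))}.
\]
\end{lemma}

\begin{proof}
Let a dot denote $\partial_t$ at $t=0$ with $\mu$ fixed. By \eqref{SL},
$(\dot y\,y^{[1]}-y\,\dot y^{[1]})'=-2gyy'$. On $[0,\frac12)$ we have
$y=\mu^{-1}\sin\mu x$. Hence $\mu\dot y(1)y^{[1]}(1)=-\int_0^1g\sin2\mu x\,dx$.
It remains to differentiate the equation $\mu y(1,\mu)=0$.
\end{proof}

\section{The spectral problem}

We first recall the known formulas. Put
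\[
c_n(x)=\int_0^x\sigma(t)\cos2\pi nt\,dt,\qquad
s_n(x)=\int_0^x\sigma(t)\sin2\pi nt\,dt,
\]
and let $\hat c_n,\hat s_n$ be the same integrals with $t\sigma(t)$ in place of
$\sigma(t)$. Further, let
\begin{align*}
\alpha_n(x)&=1+c_n(x)-\frac1{2\pi n}\int_0^x\sigma^2(t)\sin2\pi nt\,dt,\\
\beta_n(x)&=-s_n(x)+2\int_0^xs_n(t)c_n'(t)\,dt
+\frac1{2\pi n}\int_0^x\sigma^2(t)(1-\cos2\pi nt)\,dt,
\end{align*}
$\mu_{0,n}=-\beta_n(1)$, and
\begin{align*}
y_{0,n}&=\alpha_n\sin\pi nx+(\beta_n+\mu_{0,n}x)\cos\pi nx,\\
y_{0,n}^{[1]}&=\alpha_n\cos\pi nx-(\beta_n+\mu_{0,n}x)\sin\pi nx .
\end{align*}

\begin{theorem}[\cite{SS,SS2,GR}]\label{known}
The eigenvalues of \eqref{SP} are $\lambda_n=\mu_n^2$, $n\ge1$, where
$(\mu_n-\pi n-\mu_{0,n})\in l_1$. The eigenfunctions $y_n=y(\cdot,\mu_n)$ satisfy
\eqref{old} with explicit functions $y_{1,n}$.
\end{theorem}

From this theorem we use only the relation $\mu_n=\pi n+o(1)$.

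For small $z$ the first component of $Y(1,\mu,z)$ has a simple zero $\mu_n(z)$
near $\pi n$. Define $m_{k,n}\in\mathbb C$ and $Y_{k,n}\in C([0,1];\mathbb C^2)$ by
\begin{equation}\label{series}
\mu_n(z)=\pi n+\sum_{k=1}^\infty m_{k,n}z^k,\qquad
Y(\cdot,\mu_n(z),z)=\sum_{k=0}^\infty Y_{k,n}z^k .
\end{equation}
The solution of \eqref{SL} is analytic in $(\mu,\sigma)\in\mathbb C\times L_2$. So
$m_{k,n}$ and $Y_{k,n}$ are continuous homogeneous polynomials of degree $k$ in
$\sigma\in L_2$. They are found recursively, by iterating \eqref{ab} and
imposing the condition $y(1)=0$.

\begin{theorem}\label{main}
Let $\sigma\in L_2$. There is an absolute constant $C$ such that for all $n,k\ge1$
\begin{align}
|m_{k,n}|+\|Y_{k,n}\|_C&\le C^kv_n\varepsilon_n^{k-1}&&(k\text{ odd}),\label{odd}\\
|m_{k,n}|\le C^k\eta_n^2\varepsilon_n^{k-2},\qquad
\|Y_{k,n}\|_C&\le C^k\varepsilon_n^k&&(k\text{ even}).\label{even}
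\end{align}
For large $n$ the series \eqref{series} converge at $z=1$ to $\mu_n$ and
$(\mu_ny_n,y_n^{[1]})^T$. For every $k\ge1$ the remainders in
\[
\mu_n=\pi n+\sum_{j=1}^{k-1}m_{j,n}+r_{k,n},\qquad
\binom{\mu_ny_n}{y_n^{[1]}}=\sum_{j=0}^{k-1}Y_{j,n}+R_{k,n}
\]
satisfy
\[
r_{k,n}^*=O(\tilde\Lambda_k(n)),\qquad R_{k,n}^*=O(\Lambda_k(n)).
\]
In particular,
$\sum_n\big(|r_{k,n}|+\|R_{k,n}\|_C\big)^r<\infty$ for all $r>2/k$.
\end{theorem}

\begin{proof}
Assume $\sigma\ne0$. Let $\mu=\pi n+\delta$, $|\delta|\le1$, and
$|z|\le c/\varepsilon_n$, where $c$ is a small absolute constant. Let
$g(\delta,z)$ be the first component of $(-1)^nG(1,\mu,z)$. The equation for the
eigenvalue is
\begin{equation}\label{char}
\sin\delta+g(\delta,z)=0 .
\end{equation}
By Corollary~\ref{corG}, $|g|\le Cc$. By Rouch\'e's theorem, \eqref{char} has
exactly one root $\delta(z)$ in $|\delta|<1/2$. This root is simple and therefore
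holomorphic in $z$. For $|\delta|\le1/2$ Cauchy's inequality gives
\[
|\partial_\delta g|\le Cc,\qquad|\partial_\delta g^o|\le C|z|v_n,\qquad
|\partial_\mu Y|\le C .
\]

Put $\delta_\pm=\delta(\pm z)$. Subtracting and adding the equations
\eqref{char} for $z$ and $-z$, we obtain
\begin{align*}
\sin\delta_+-\sin\delta_-&=-2g^o(\delta_+,z)
-\big(g(\delta_+,-z)-g(\delta_-,-z)\big),\\
\sin\delta_++\sin\delta_-&=-g^e(\delta_+,z)-g^e(\delta_-,z)
-\big(g^o(\delta_+,z)-g^o(\delta_-,z)\big).
\end{align*}
Since $|\delta_\pm|<1/2$, we have
$|\sin\delta_+\pm\sin\delta_-|\ge\frac12|\delta_+\pm\delta_-|$. For small $c$ the
first identity and Corollary~\ref{corG} give
\[
|\delta_+-\delta_-|\le C|z|v_n .
\]
The second identity then gives
\[
|\delta_++\delta_-|\le C|z|^2\eta_n^2+C|z|v_n|\delta_+-\delta_-|
\le C|z|^2\eta_n^2 .
\]
The function $z\mapsto Y(x,\mu_n(z),z)$ is bounded by $C$. Its odd part is
bounded by
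\[
|G^o(x,\mu_n(z),z)|+C|\delta_+-\delta_-|\le C|z|v_n .
\]
Cauchy's inequalities on the circle $|z|=c/\varepsilon_n$ now yield \eqref{odd}
and \eqref{even}.

By \eqref{epseta}, $\varepsilon_n\to0$. So for large $n$ the series converge at
$z=1$, and $\mu_n(1)=\mu_n$ by Theorem~\ref{known}. For such $n$ each remainder
is bounded by the corresponding right side of \eqref{odd} or \eqref{even}, plus
$C_k\varepsilon_n^{k+1}$. It remains to apply \eqref{epseta}. Finitely many
indices do not affect the asserted rates.
\end{proof}

The case $k=3$ is directly comparable with Theorem~\ref{known}.

\begin{corollary}\label{three}
Let $m=s_n(1)$ and
\begin{align*}
A_n(x)&=\tfrac12(c_n^2+s_n^2)+m(xs_n-2\hat s_n)-\tfrac12m^2x^2,\\
B_n(x)&=-c_ns_n+m\big(xc_n-2\hat c_n+2x\hat c_n(1)\big).
\end{align*}
Then
\begin{align*}
\mu_n&=\pi n+\mu_{0,n}+2s_n(1)\hat c_n(1)+r_n,\\
\pi n\,y_n&=y_{0,n}+A_n\sin\pi nx+B_n\cos\pi nx+\psi_{1,n},\\
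y_n^{[1]}&=y_{0,n}^{[1]}+A_n\cos\pi nx-B_n\sin\pi nx+\psi_{2,n},
\end{align*}
where $r_n^*$, $\psi_{1,n}^*$ and $\psi_{2,n}^*$ are $O(n^{-3/2}\log2n)$.
\end{corollary}

\begin{proof}
Let $\mu=\pi n+\delta$, $\delta=m_{1,n}z+m_{2,n}z^2+\cdots$. Iterating \eqref{ab}
twice, we find, modulo $z^3$,
\begin{align*}
a&=1+zc_n+z^2\big(\alpha_n-1-c_n+\tfrac12(c_n^2+s_n^2)-2m_{1,n}\hat s_n\big),\\
b&=-zs_n+z^2\big(\beta_n+s_n-c_ns_n-2m_{1,n}\hat c_n\big).
\end{align*}
The coefficients of $\sin\pi nx$ and $\cos\pi nx$ in $\mu y$ are
$a\cos\delta x-b\sin\delta x$ and $a\sin\delta x+b\cos\delta x$. The latter must
vanish at $x=1$. This gives $m_{1,n}=m$ and
$m_{1,n}+m_{2,n}=\mu_{0,n}+2m\hat c_n(1)$. Substituting these values, we obtain
the stated expressions for $Y_{0,n}+Y_{1,n}+Y_{2,n}$.

Now apply Theorem~\ref{main} with $k=3$. Finally,
$\|(\mu_n-\pi n)y_n\|_C\le C|r_{1,n}|/n$ for large $n$, and the rearrangement of
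this sequence is $O(n^{-3/2})$.
\end{proof}

\begin{remark}\rm
Integration by parts shows that $\|A_n\|_C+\|B_n\|_C\le Cv_n^2$. Hence
$\sum_n\|\pi ny_n-y_{0,n}\|_C<\infty$, in agreement with \cite{Sav}. The
correction terms matter only below the level $l_1$.
\end{remark}

\begin{remark}\rm
For the Dirac system with the boundary conditions $u_1(0)=u_2(0)$,
$u_1(1)=u_2(1)$ studied in \cite{R}, the characteristic function is
$\frac1{2i}(1,-1)D(1,\mu)(1,1)^T$. The proof of Theorem~\ref{main} applies to it
with $P=0$. For $\sigma_0\in L_p$, $1<p<2$, it gives remainders of order $k$ in
$l_{p'/k}$, for eigenvalues and, in the uniform norm, for eigenfunctions.
\end{remark}

\section{Optimality of the estimates}

Consider the following four choices of a real Banach space $X$ of functions
$\sigma$, a sequence $F_n[\sigma]$ and a rate $\Lambda(n)$. In the last two,
$\sigma_1=\sigma_2=\sigma$.
\begin{enumerate}
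\item[(a)] $X=C[0,1]$, $F_n=\mu_ny_n$, $\Lambda=\Lambda_k$.
\item[(b)] $X=C[0,1]$, $F_n=\mu_n$, $\Lambda=\tilde\Lambda_k$.
\item[(c)] $X=C[0,1]$, $F_n=D(\cdot,\pi n)$, $\Lambda=\Lambda_k$.
\item[(d)] $X=L_p$ with $1<p<2$, $F_n=D(\cdot,\pi n)$, $\Lambda(n)=n^{-k/p'}$.
\end{enumerate}

\begin{theorem}\label{sharp}
Let $k\ge1$ and consider any of the cases {\rm(a)--(d)}. Let $Q_n$ be arbitrary
maps on $X$ such that $t\mapsto Q_n[t\sigma]$ is a polynomial of degree less than
$k$ for each $\sigma$. If $0<\omega_n=o(\Lambda(n))$, then there is a real
$\sigma\in X$ for which $(F[\sigma]-Q[\sigma])_n^*$ is not $O(\omega_n)$.
\end{theorem}

We begin with an example. Let $N$ be large, let $\vartheta\in\mathbb R$, and put
\[
f_\vartheta(x)=2\cos(\pi Nx^2+\vartheta)\,\mathbf 1_{[1/2,1]}(x),\qquad
\nu=(\log N)^{-1/2},\qquad h=\nu^{-1/4}N^{-1/2}.
\]
For an integer $n\in[2N/3,5N/6]$ let
\[
x_0=n/N,\qquad\gamma=\vartheta+\pi/4-\pi n^2/N .
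\]
We take $\mu=\pi n+\delta$ and $z=\zeta\nu\sqrt N$ with $|\delta|,|\zeta|\le1$.
All asymptotic relations below refer to $N\to\infty$ and are uniform in
$n,\vartheta,\delta,\zeta$.

\begin{lemma}\label{chirp}
We have
\begin{equation}\label{ch1}
\int_0^1f_\vartheta(x)e^{\mp2i\mu x}\,dx
=N^{-1/2}\big(e^{\pm i(\gamma-2\delta x_0)}+o(1)\big).
\end{equation}
For $\sigma_1=\sigma_2=zf_\vartheta$ and $\Phi=\gamma-2\delta x_0+\zeta^2/(2\pi)$,
\begin{align}
U(0,x)&=e^{-i\zeta^2J_0/(4\pi)}+o(\nu),\qquad x\in[x_0-2h,x_0-h],\label{ch2}\\
U(0,1)&=I-\nu\zeta\begin{bmatrix}0&e^{i\Phi}\\e^{-i\Phi}&0\end{bmatrix}
+o(\nu).\label{ch3}
\end{align}
The same formulas hold for $\tilde U(x)$ and $\tilde U(1)$ in the case
\eqref{JP} with $\sigma=f_\vartheta$.
\end{lemma}

\begin{proof}
Let $\psi=\pi Nx^2+\vartheta-2\mu x$ and $\chi=\pi Nx^2+\vartheta+2\mu x$. On
$[\frac12,1]$ we have
\[
\Sigma=-z\begin{bmatrix}0&a\\b&0\end{bmatrix},\qquad
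a=e^{i\psi}+e^{-i\chi},\qquad b=e^{-i\psi}+e^{i\chi}.
\]
All these exponentials are bounded. Also $\psi'=2\pi N(x-x_0)-2\delta$ and
$|\chi'|\ge N$.

First let $[s,t]\subset[\frac12,1]$ be disjoint from $(x_0-h,x_0+h)$. On $[s,t]$ put
\[
\alpha=\frac{e^{i\psi}}{i\psi'}-\frac{e^{-i\chi}}{i\chi'},\qquad
\beta=-\frac{e^{-i\psi}}{i\psi'}+\frac{e^{i\chi}}{i\chi'},\qquad
M=-z\begin{bmatrix}0&\alpha\\\beta&0\end{bmatrix}.
\]
Then
\begin{equation}\label{albe}
|\alpha|+|\beta|\le\frac C{N|x-x_0|},\qquad
|\alpha'-a|+|\beta'-b|\le\frac C{N(x-x_0)^2}.
\end{equation}
Hence $\max|M|$ and $\int_s^t|M'-\Sigma|$ are $O(|z|/(Nh))=O(\nu^{5/4})$. The
matrix $\Sigma M=z^2\operatorname{diag}(a\beta,b\alpha)$ satisfies
$\int_s^t|\Sigma M|\le C|z|^2N^{-1}\log N\le C$.

Write $U(s,x)=(I+M(x))W(x)$. Then
\[
W'=(I+M)^{-1}(\Sigma M+\Sigma-M')W,\qquad W(s)=I+O(\nu^{5/4}).
\]
The coefficient matrix differs from the diagonal matrix $\Sigma M$ by
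$O(\nu^{5/4})$ in $L_1$. By Gronwall's inequality,
$U(s,t)=\exp\int_s^t\Sigma M+O(\nu^{5/4})$. Next,
\[
a\beta=\frac{i(1+e^{-i(\psi+\chi)})}{\psi'}+O(N^{-1}),\qquad
b\alpha=-\frac{i(1+e^{i(\psi+\chi)})}{\psi'}+O(N^{-1}).
\]
Since $(\psi+\chi)'=4\pi Nx$, one integration by parts shows that the
oscillating terms have integrals $O(N^{-2}h^{-1})$. Replacing $\psi'$ by
$2\pi N(x-x_0)$ causes an error of the same size. Therefore
\begin{equation}\label{wkb}
U(s,t)=\exp\Big(\frac{i\zeta^2\nu^2}{2\pi}J_0\int_s^t\frac{dx}{x-x_0}\Big)
+O(\nu^{5/4}).
\end{equation}
As $\nu^2\log h=-\frac12+o(\nu)$, this gives \eqref{ch2}, and also
$U(x_0+h,1)=e^{i\zeta^2J_0/(4\pi)}+o(\nu)$.

On the middle interval $K=[x_0-h,x_0+h]$ we use
$\psi=\pi N(x-x_0)^2-\pi n^2/N+\vartheta-2\delta x$. Since $h\sqrt N\to\infty$,
the Fresnel integral gives
\[
\int_Ke^{\pm i\psi}dx=N^{-1/2}\big(e^{\pm i(\gamma-2\delta x_0)}+o(1)\big),
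\qquad\text{while}\qquad\int_Ke^{\pm i\chi}dx=O(N^{-1}).
\]
By \eqref{albe}, the integrals of $a$ and $b$ over $[\frac12,1]\setminus K$ are
$O(1/(Nh))=o(N^{-1/2})$. This proves \eqref{ch1}.

Moreover, $\int_K|\Sigma|=O(\nu^{3/4})$, so $U=I+U_1+O(\nu^{3/2})$ on $K$.
Multiplying the three factors of $U(0,1)$, we obtain \eqref{ch3}.

Finally, \eqref{wkb} and the bound for $\int_K|\Sigma|$ show that $U(s,t)$ is
bounded for all $s\le t$. By \eqref{duh},
$\tilde U(x)-U(0,x)=O(|z|^2/N)=O(\nu^2)$.
\end{proof}

In each of the cases (a)--(d), let $T_n[\sigma]$ be the term of degree $k$ in the
expansion of $F_n[\sigma]$ from Theorem~\ref{main} or Theorem~\ref{thD}.

\begin{lemma}\label{lower}
There are $c,C>0$, independent of $N$, such that for every large $N$ some
$\sigma\in X$ with $\|\sigma\|_X\le C$ satisfies
$\|T_n[\sigma]\|\ge c\Lambda(N)$ for at least $cN$ indices $n$.
\end{lemma}

\begin{proof}
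In case (d) take $\sigma=N^{1/p}\mathbf 1_{[0,1/N]}$ and $1\le n\le N/(2\pi k)$.
The phases in the $k$-fold integral $U_k(0,1)$ do not exceed $1$ in modulus.
Hence $|U_k(0,1)|\ge N^{-k/p'}/(2\,k!)$.

In the other cases it is enough to find a bounded real $\sigma$, because $T_n$ is
continuous on $L_2$. By the pigeonhole principle we may also let $\sigma$ depend
on $n\in[2N/3,5N/6]$, provided that it is taken from a family whose size depends
only on $k$. We extract Taylor coefficients in $\zeta$ by Cauchy's formula on
$|\zeta|=1$. The coefficient of $\zeta^k$ equals $(\nu\sqrt N)^k$ times the term
of degree $k$.

\emph{Case} (c). For even $k$ the coefficient of $\zeta^k$ in \eqref{ch2} has
norm at least $c$. For odd $k$ the coefficient of $\zeta^k$ in \eqref{ch3} has
norm at least $c\nu$. These are the required bounds.

\emph{Odd $k$ in cases} (a) \emph{and} (b). By \eqref{YD} and \eqref{ch3},
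\begin{equation}\label{Y1}
\mu y(1)=\sin\mu+\nu\zeta\sin(\mu+\Phi)+o(\nu),\qquad
y^{[1]}(1)=\cos\mu+O(\nu).
\end{equation}
By Rouch\'e's theorem, $\delta(\zeta)=\mu_n(z)-\pi n$ extends holomorphically to
$|\zeta|\le1$, and
\begin{equation}\label{delta}
\delta(\zeta)=-\nu\zeta\sin\big(\gamma+\zeta^2/(2\pi)\big)+o(\nu).
\end{equation}
Let $j=\lfloor(k-1)/2\rfloor$. Choose $\vartheta\in\{0,\pi/2\}$ so that
$|\sin(\gamma+j\pi/2)|\ge1/2$. Then the coefficient of $\zeta^{2j+1}$ in
\eqref{delta} has modulus at least $c\nu$. This settles (b) for odd $k$.

For $x\le1/2$ the eigenfunction is
\[
\mu y=\sin\mu x=\sin\pi nx+\delta(\zeta)\,x\cos\pi nx+O(\nu^2).
\]
Taking $x\in[\frac14,\frac12]$ with $|\cos\pi nx|=1$, we settle (a) for odd $k$.

\emph{Even $k$ in case} (a). By \eqref{ch2} and \eqref{delta},
\[
\mu y(x)=\sin\big(\pi nx-\zeta^2/(4\pi)\big)+O(\nu),\qquad x\in[x_0-2h,x_0-h].
\]
Since $nh\to\infty$, this interval contains a point with
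$|\sin(\pi nx+k\pi/4)|=1$. At that point the coefficient of $\zeta^k$ has modulus
at least $c$.

\emph{Even $k$ in case} (b). Now $k=2j+2$, and we keep the above choice of
$\vartheta$. Let $g_\tau(x)=f_\tau(x+\frac12)$ on $[0,\frac12]$ and $g_\tau=0$
elsewhere, where $\tau=\pi n^2/N-\pi/4$. Let $\dot m_l$ be the derivative of
$m_{l,n}[f_\vartheta+tg_\tau]$ at $t=0$. Lemma~\ref{var}, applied to
$zf_\vartheta$, gives for small $z$
\begin{equation}\label{grad}
\sum_{l\ge1}\dot m_lz^{l-1}
=\frac{\mathcal F(\delta(\zeta))}{y^{[1]}(1)\,\partial_\mu(\mu y(1))},\qquad
\mathcal F(\delta)=\int_0^1g_\tau(x)\sin2\mu x\,dx .
\end{equation}
The right side is holomorphic for $|\zeta|\le1$. By \eqref{Y1}, \eqref{delta} and
Cauchy's inequality in $\mu$, its denominator is $1+O(\nu)$. By \eqref{ch1} and
the choice of $\tau$,
\[
\mathcal F(\delta)=(-1)^nN^{-1/2}\big(\sin((2x_0-1)\delta)+o(1)\big),\qquad
|\delta|\le1 .
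\]
Thus $\mathcal F(0)=o(N^{-1/2})$, $|\mathcal F'(0)|\ge N^{-1/2}/4$, and
$\mathcal F''=O(N^{-1/2})$ for $|\delta|\le1/2$. So the right side of
\eqref{grad} equals
\[
\mathcal F(0)+\mathcal F'(0)\delta(\zeta)+o(\nu N^{-1/2}).
\]
Comparing the coefficients of $\zeta^{k-1}=\zeta^{2j+1}$, we get
$|\dot m_k|(\nu\sqrt N)^{k-1}\ge c\nu N^{-1/2}$, that is,
$|\dot m_k|\ge c\tilde\Lambda_k(N)$.

The derivative $\dot m_k$ is linear in $g_\tau=g_0\cos\tau+g_{\pi/2}\sin\tau$. So
the same bound, with $c/2$, holds for one of $g\in\{g_0,g_{\pi/2}\}$. Finally,
$m_{k,n}[f_\vartheta+tg]$ is a polynomial in $t$ of degree at most $k$. Its
derivative at $0$ is therefore a fixed linear combination of its values at
$t=0,\dots,k$. Hence one of the $4(k+1)$ functions $f_\vartheta+tg$ gives the
required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $\tau=1/4$ in cases (a)--(c) and $\tau=1/(2p')$ in case (d). Put
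$\xi_n=\omega_n/\Lambda(n)$ and replace $\xi_n$ by the larger sequence
$\sup_i\xi_i\min\{1,(i/n)^\tau\}$. The new sequence $\xi_n$ still tends to zero,
and $n^\tau\xi_n$ is nondecreasing. Then the sequences with $a_n^*=O(\omega_n)$
form a vector space $\mathcal X$. By Theorems~\ref{thD} and~\ref{main}, this space
contains the remainders of order $k+1$.

Suppose that $F[\sigma]-Q[\sigma]\in\mathcal X$ for all $\sigma\in X$. The
difference
\[
\sum_{l=0}^k(-1)^{k-l}\binom kl\big(F_n[l\sigma]-Q_n[l\sigma]\big)
\]
annihilates all terms of degree less than $k$. It equals $k!\,T_n[\sigma]$ plus a
combination of remainders of order $k+1$. Hence $T[\sigma]\in\mathcal X$ for all
$\sigma\in X$.

The sets $\{\sigma:T_n^*[\sigma]\le L\omega_n\text{ for all }n\}$,
$L\in\mathbb N$, are closed and cover $X$. By Baire's theorem one of them contains
a ball, with centre $f$, say. The identity
\[
k!\,T_n[\sigma]=\sum_{l=0}^k(-1)^{k-l}\binom klT_n[f+l\sigma]
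\]
and homogeneity now give $T_n^*[\sigma]\le C\omega_n\|\sigma\|_X^k$ for all $n$
and $\sigma$. For $n=\lfloor cN\rfloor$ and large $N$ this contradicts
Lemma~\ref{lower}.
\end{proof}

\section{Appendix}

The first lemma is a dyadic form of the argument of Young and Lyons \cite{Ly}.

\begin{lemma}\label{sew}
Let $\varphi$ be continuous and strictly increasing on $[0,1]$, and let
$\alpha>1$. Suppose that $|\Xi(s,t)|\le C\varrho(s,t)^2$ for some $C$, and that
$|\Delta\Xi|\le M(\varphi(u)-\varphi(s))^\alpha$ whenever
$2\varphi(u)=\varphi(s)+\varphi(t)$. Then
\[
|\Xi(s,t)|\le\frac{M}{2^\alpha-2}\,(\varphi(t)-\varphi(s))^\alpha .
\]
\end{lemma}

\begin{proof}
Let $\phi=\varphi(t)-\varphi(s)$. Bisect $[s,t]$ with respect to $\varphi$
$m$ times, obtaining points $t_i$. Then
\[
|\Xi(s,t)|\le M\sum_{j=0}^{m-1}2^j(2^{-j-1}\phi)^\alpha
+C\sum_i\varrho(t_{i-1},t_i)^2 .
\]
The last sum tends to zero as $m\to\infty$.
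\end{proof}

We use two results of harmonic analysis. The first is the variational Carleson
theorem \cite[Theorem 1.2]{OSTTW} with $p=2$, $r=3$. Combined with Plancherel's
theorem, it states that
\begin{equation}\label{VC}
\int_{\mathbb R}\ \sup_{t_0<\dots<t_m}\Big(\sum_i\Big|\int_{t_{i-1}}^{t_i}
f(t)e^{i\xi t}dt\Big|^3\Big)^{2/3}d\xi\le C\|f\|_{L_2(\mathbb R)}^2 .
\end{equation}
The second is the weak type $(1,1)$ inequality for the discrete Hilbert
transform (see, e.g., \cite{HMW}). It states that
$(\mathcal Hc)_j=\sum_{m\ne j}c_m/(m-j)$ satisfies
$(\mathcal Hc)_n^*\le C\|c\|_{l_1}/n$.

\begin{proof}[Proof of Lemma~\ref{size}]
\emph{Estimates for $v$.} If $|\mu-\xi|\le d+1$, integration by parts gives
\[
|U_1(s,t;\mu)|\le C\max_{s\le u\le t}|U_1(s,u;\xi)| .
\]
Hence $v(K;\mu)\le Cv(K;\xi)$. Let $v_n(K)$ be the supremum of $v(K;\mu)$ over
$\Omega_n$. Averaging over $\xi\in[\pi n,\pi n+1]$ and applying \eqref{VC} to
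$\sigma_j\mathbf 1_K$, we obtain the first of the inequalities
\begin{equation}\label{vK}
\sum_nv_n(K)^2\le C\|\sigma_0\|_{L_2(K)}^2,\qquad
\sup_nv_n(K)\le C\|\sigma_0\|_{L_1(K)} .
\end{equation}
The second one is trivial. The Marcinkiewicz interpolation theorem then gives
\begin{equation}\label{vKp}
\|(v_n(K))\|_{l_{p'}}\le C\|\sigma_0\|_{L_p(K)},\qquad1<p<2 .
\end{equation}

\emph{Estimates for $w$.} Split $K$ at a point $u$ into $K_-$ and $K_+$. In a
family of non-overlapping intervals, at most one interval $[s,t]$ has $u$ in its
interior. For that interval $|U_1(s,t)|^2\le v(K)^2$ and, by \eqref{chen},
\[
|U_2(s,t)|\le|U_2(s,u)|+|U_2(u,t)|+v(K)^2 .
\]
Therefore $w(K)\le w(K_-)+w(K_+)+2v(K)^2$.

Let $\mathcal D_0=\{[0,1]\}$, and obtain $\mathcal D_{m+1}$ by splitting each
interval of $\mathcal D_m$ in two. If $\max_{K\in\mathcal D_m}\int_K\sigma_0\to0$,
then iteration and \eqref{vw} yield
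\begin{equation}\label{dyadic}
w_n\le2\sum_{m=0}^\infty\sum_{K\in\mathcal D_m}v_n(K)^2 .
\end{equation}
For $\sigma_0\in L_2$ take the usual dyadic intervals. By \eqref{vK} and the
Cauchy--Schwarz inequality, the inner sum in \eqref{dyadic} is at most
$C2^{-m}\|\sigma_0\|_{L_2}^2$. Its sum over all $n$ is at most
$C\|\sigma_0\|_{L_2}^2$. Thus for any set $E$ of $j$ indices
\[
\sum_{n\in E}w_n\le C\|\sigma_0\|_{L_2}^2\sum_{m=0}^\infty\min\{1,j2^{-m}\}
\le C\|\sigma_0\|_{L_2}^2\log2j ,
\]
which is the bound for $w_j^*$.

For $1<p<2$ split each interval so that $\int\sigma_0^p$ is halved. Then
\eqref{vKp} and \eqref{dyadic} give
\[
\|(w_n)\|_{l_{p'/2}}\le C\|\sigma_0\|_{L_p}^2\sum_{m=0}^\infty2^{m(1-2/p)}
\le C\|\sigma_0\|_{L_p}^2 .
\]

\emph{Estimate for $\theta$.} Extend $\sigma_j$ by zero. The upper left entry of
$U_2(0,1)$ is
\[
\int_0^1e^{-2i\mu t}g(t)\,dt,\qquad
g(t)=\int_{\mathbb R}\sigma_1(t+\xi)\sigma_2(\xi)\,d\xi .
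\]
The function $g$ is supported in $[-1,1]$. There
$g(t)=\sum_mc_me^{i\pi mt}$, and
$\|c\|_{l_1}\le\|\sigma_1\|_{L_2}\|\sigma_2\|_{L_2}$ by Parseval's identity. For
$\mu\in\Omega_n$ and $m\ne2n$,
\[
\int_0^1e^{i(\pi m-2\mu)t}dt=\frac{(-1)^me^{-2i\mu}-1}{i\pi(m-2n)}
+O\big((m-2n)^{-2}\big).
\]
Hence, with $\tilde c_m=(-1)^mc_m$, the entry is bounded on $\Omega_n$ by
\[
C\Big(|(\mathcal Hc)_{2n}|+|(\mathcal H\tilde c)_{2n}|
+\sum_m\frac{|c_m|}{1+(m-2n)^2}\Big).
\]
The rearrangement of this sequence is at most $C\|c\|_{l_1}/n$. The other
diagonal entry is treated in the same way.
\end{proof}

\end{document}
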